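# Uniqueness for nonlinear and non-coercive elliptic problems with general measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Kato inequality, an $L^1$ contraction estimate and uniqueness theorems for renormalized solutions of
$$\lambda(x,u)-\operatorname{div}\big(\mathbf a(x,u,Du)+\Phi(x,u)\big)=\mu$$
with mixed boundary conditions, for every finite signed measure $\mu$ and every $1<p\le N$. The convection term may be critical and of any size. The field $\mathbf a$ is homogeneous at infinity in the gradient, with no rate of convergence, and varies slowly with $u$. Two examples show that the conditions on the dependence on $u$ are close to optimal. In each of them a Dirac mass has a continuum of renormalized solutions.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected Lipschitz open set. Its boundary is split into two parts $\Gamma_n$ and $\Gamma_d$, the second of positive surface measure. We consider the problem
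$$\lambda(x,u)-\operatorname{div}\big(\mathbf a(x,u,Du)+\Phi(x,u)\big)=\mu\quad\text{in }\Omega,\tag{1.1}$$
$$\big(\mathbf a(x,u,Du)+\Phi(x,u)\big)\cdot\mathbf n=0\quad\text{on }\Gamma_n,\tag{1.2}$$
$$u=0\quad\text{on }\Gamma_d.\tag{1.3}$$
Here $\mu$ is a finite signed Radon measure on $\Omega$, and $\mathbf a$ is a monotone field with growth of order $p-1$, where $1<p\le N$. The convection term satisfies $|\Phi(x,s)|\le b(x)(1+|s|)^{p-1}$. No smallness is required of $b$, so the operator need not be coercive.

For $\mu\in L^1(\Omega)$, $\mathbf a$ independent of $u$ and, when $p<N$, $b\in L^{N/(p-1)}(\Omega)$, Ben Cheikh Ali and Guibé [2] constructed a renormalized solution. They proved that it is unique when $\Phi$ is locally Lipschitz and $\lambda$ is strictly increasing in $u$. For nondecreasing $\lambda$ they proved uniqueness when $p\le2$, $\mathbf a$ is strongly monotone and $\Phi$ satisfies a global condition. Related results for coefficients depending on $u$ are in [1, 4, 17].

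Renormalized solutions for general measures were introduced by Dal Maso, Murat, Orsina and Prignet [8]. For non-coercive Dirichlet problems, Guibé and Mercaldo [12] proved existence when $b$ lies in a Lorentz space $L^{N/(p-1),r}(\Omega)$ with $r<\infty$. The present paper concerns uniqueness only.

When $\mu$ charges a set of zero capacity, uniqueness was long open even for the $p$-Laplacian; see [8, 11] for conditional results. Two recent preprints settle that case. Hara [13] treats $-\Delta_pu=\mu$. De Filippis, Kuusi and Mingione [9] treat $-\operatorname{div}\mathbf a(x,Du)=\mu$ for $p>2$, when $\mathbf a$ is strongly monotone and approaches a homogeneous field at a Dini rate. In both, the operator does not depend on $u$.

Our main result, Theorem 3.1, is a Kato inequality for two renormalized solutions of (1.1)–(1.3) with arbitrary measures as data. For the Laplacian, compare [7]. From it we obtain counterparts for general measures of both uniqueness theorems of [2], for the whole class of coefficients $b$ just mentioned (Theorems 4.1 and 4.2). For operators independent of $u$, Theorem 4.2 removes the Dini condition and the restriction $p>2$ from the uniqueness result of [9] for the homogeneous Dirichlet problem.

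Singular data also produce a phenomenon absent from the $L^1$ theory. In Theorem 5.1 the equation $-\operatorname{div}(A(x,u)Du)=c\,\delta_0$ has a continuum of positive renormalized solutions, although $A$ is close to the identity and globally Lipschitz in $u$. The same happens for the Laplacian with an arbitrarily small convection coefficient in $L^{N,\infty}$. A different failure of uniqueness of Green functions, for a nonstandard metric, is given in [3].

The proofs in [9, 13] rest on an integral estimate for the gradient of the ratio of two solutions, a device which goes back to [10]. Convection adds to this estimate an error of the order of $\int b^{p'}|u|^{p-1}$, which may be infinite for $b\in L^{N/(p-1)}$ and a Dirac datum. We therefore rescale twice. The first rescaling uses no ratio estimate. It turns a failure of Kato's inequality into a failure for two superharmonic functions. We do not identify a limit operator, and only pass to the limit in a family of monotonicity inequalities. The ratio is then used at a second, newly chosen point. This last step (Lemma 3.5) and the choice of record radii (Lemma 3.4) are close to [9]. Rescaling at singular points and comparison with multiples of a solution are used in [13].

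Section 2 contains the hypotheses, the definitions and some preliminary properties. Kato's inequality is proved in Section 3 and the uniqueness results in Section 4. Section 5 gives the counterexamples.

## 2. Assumptions and definitions

### 2.1. Notation and hypotheses

We write $p'=p/(p-1)$ and $T_k(s)=\max(-k,\min(s,k))$, and we fix
$$q=(p-1)(1+1/N)\in(p-1,p).$$
The space $W^{1,p}_{\Gamma_d}(\Omega)$ consists of the Sobolev functions with zero trace on $\Gamma_d$. A Radon measure splits as $\mu=\mu_0+\mu_s$, where $\mu_0$ is *diffuse* (it vanishes on sets of zero $p$-capacity) and $\mu_s$ is carried by a set of zero $p$-capacity. Quasi-continuous representatives are used throughout.

The functions $\mathbf a$, $\Phi$ and $\lambda$ are Carathéodory. The following conditions hold for a.e. $x$ and all values of the other variables. Those containing $\varepsilon$ are required for every $\varepsilon>0$, with some $C_\varepsilon>0$.

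The function $b\ge1$ satisfies $b^{p'}\in L^m(\Omega)$ for some $m>1$, and
$$\int_\Omega b^{p'}|\varphi|^p\le\varepsilon\int_\Omega|D\varphi|^p+C_\varepsilon\int_\Omega|\varphi|^p\qquad\forall\varphi\in W^{1,p}(\Omega).\tag{2.1}$$
The field $\mathbf a$ satisfies
$$\big(\mathbf a(x,s,\xi)-\mathbf a(x,s,\xi')\big)\cdot(\xi-\xi')\ge0,\tag{2.2}$$
$$|\mathbf a(x,s,\xi)-\mathbf a(x,s',\xi)|\le\Big|\int_s^{s'}\ell\Big|\,\big(b(x)+|\xi|^{p-1}\big),\tag{2.3}$$
where $\ell\ge0$ is bounded and $s\,\ell(s)\to0$ as $|s|\to\infty$.

There is a field $\mathbf a_\infty$, with $\mathbf a_\infty(x,s,t\xi)=t^{p-1}\mathbf a_\infty(x,s,\xi)$ for $t\ge0$, such that
$$|\mathbf a(x,s,\xi)-\mathbf a_\infty(x,s,\xi)|\le\varepsilon|\xi|^{p-1}+C_\varepsilon b(x).\tag{2.4}$$
With $Z=\mathbf a_\infty(x,s,\xi)-\mathbf a_\infty(x,s,\xi')$, it satisfies
$$|\xi-\xi'|^p+|Z|^{p'}\le C_\varepsilon\,Z\cdot(\xi-\xi')+\varepsilon(|\xi|^p+|\xi'|^p).\tag{2.5}$$
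Finally,
$$|\Phi(x,s)|\le b(x)(1+|s|)^{p-1},\tag{2.6}$$
$$|\Phi(x,s)-\Phi(x,s')|\le L_k\,b(x)|s-s'|\quad\text{if }|s|,|s'|\le k.\tag{2.7}$$

**Remark 2.1.** For $p<N$, (2.1) holds if $b\in L^{N/(p-1),r}(\Omega)$ with $r<\infty$. Indeed $b^{p'}$ is then the sum of a bounded function and a function of arbitrarily small $L^{N/p,\infty}$ norm, and $W^{1,p}\subset L^{Np/(N-p),p}$. For $p=N$ it is enough that $b^{p'}\in L^m$ for some $m>1$.

Condition (2.5) is a uniform version of continuity and strict monotonicity. It holds for $(M(x)\xi\cdot\xi)^{(p-2)/2}M(x)\xi$ with $M$ symmetric, measurable, bounded and uniformly positive, and for the homogeneous fields of [9]. The field $\mathbf a$ need not have a limit as $|s|\to\infty$.

Put $\mathcal A=\mathbf a+\Phi$, $X=\mathcal A(x,s,\xi)$ and $X'=\mathcal A(x,s',\xi')$. Taking $\xi'=0$ in (2.5) shows that $\mathbf a_\infty$ is coercive and has growth of order $p-1$. By (2.4), (2.6) and Young's inequality, there are $\Lambda>0$ and a multiple $\omega$ of $b^{p'}$ such that
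$$|\xi|^p+|X|^{p'}\le\Lambda X\cdot\xi+\omega(x)(1+|s|^p).\tag{2.8}$$
Moreover, for every $\varepsilon>0$ there are $\delta_\varepsilon,C_\varepsilon,C'_\varepsilon>0$ such that, if $\frac12\le t\le2$ and $|\int_s^{s'}\ell|\le\delta_\varepsilon$, then
$$\begin{aligned}|\xi-t\xi'|^p+|X-t^{p-1}X'|^{p'}\le{}&C_\varepsilon(X-t^{p-1}X')\cdot(\xi-t\xi')\\&+\varepsilon(X\cdot\xi+X'\cdot\xi')+C'_\varepsilon\,\omega\,(1+|s|^p+|s'|^p).\end{aligned}\tag{2.9}$$
To see this, note that $\mathbf a_\infty$ satisfies (2.3) without the term $b$. So if $|\int_s^{s'}\ell|\le\delta$, the vector $X-t^{p-1}X'$ differs from $\mathbf a_\infty(x,s,\xi)-\mathbf a_\infty(x,s,t\xi')$ by at most
$$C\delta(|\xi|+|\xi'|)^{p-1}+C(\delta)\,b\,(1+|s|+|s'|)^{p-1}.$$
Apply (2.5) with a small multiple of $\varepsilon$, then choose $\delta$ small, and use Young's inequality and (2.8).

### 2.2. Renormalized solutions of (1.1)–(1.3)

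As usual, $Du$ is defined by $DT_k(u)=\mathbf 1_{\{|u|<k\}}Du$. The following definition adapts [8, Definition 2.13] to our problem.

**Definition 2.2.** A measurable, a.e. finite function $u$ is a *renormalized solution* of (1.1)–(1.3) if $\lambda(x,u)\in L^1(\Omega)$,
$$T_k(u)\in W^{1,p}_{\Gamma_d}(\Omega),\qquad\int_\Omega|DT_k(u)|^p\le Ck\quad\forall k\ge1,\tag{2.10}$$
and
$$\int_\Omega\lambda(x,u)\psi+\int_\Omega\mathcal A(x,u,Du)\cdot D\psi=\int_\Omega\psi\,d\mu_0+\int_\Omega\psi^{+\infty}d\mu_s^+-\int_\Omega\psi^{-\infty}d\mu_s^-.\tag{2.11}$$
The test functions are all $\psi\in W^{1,p}_{\Gamma_d}(\Omega)\cap L^\infty(\Omega)$ for which there are $k>0$ and $\psi^{\pm\infty}\in C^1(\overline\Omega)$ with $\psi=\psi^{\pm\infty}$ a.e. on $\{\pm u>k\}$.

We recall the standard integrability argument. Suppose that, on a bounded Lipschitz domain,
$$\|T_k(u)\|_{W^{1,p}}^p+\int_{\{|u|<k\}}|F|^{p'}\le Ck\qquad\forall k\ge1.\tag{2.12}$$
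Sobolev's inequality gives $|\{|u|\ge k\}|\le Ck^{-(p-1)N/(N-1)}$. Hence $|\{|F|>t\}|\le Ckt^{-p'}+Ck^{-q}$, and we take $k=t^{p'/(1+q)}$. It follows that $|u|^q$ and $|F|$ are bounded in $L^{s_0}$ for some $s_0=s_0(N,p)>1$.

By (2.1), (2.8) and (2.10), this applies to $F=\mathcal A(x,u,Du)$. So every term in (2.11) is defined. Also $T_k(u)/k\to0$ in $W^{1,p}$, so $u$ is finite quasi-everywhere.

### 2.3. Properties of renormalized solutions

We need a local notion which does not refer to an operator.

**Definition 2.3.** We call $(u,F)$ an *admissible pair with measure $\mu$* in an open set $O$ if the following hold:

- $T_k(u)\in W^{1,p}_{\rm loc}(O)$ for all $k$, and $|u|^q,|F|\in L^1_{\rm loc}(O)$;
- $\int_{K\cap\{|u|<k\}}(|Du|^p+|F|^{p'})\le C_Kk$ for compact $K\subset O$ and $k\ge1$;
- for $\varphi\in C_c^1(O)$ and Lipschitz $h$ with compactly supported derivative,
$$\int F\cdot D(h(u)\varphi)=\int h(u)\varphi\,d\mu_0+h(+\infty)\int\varphi\,d\mu_s^+-h(-\infty)\int\varphi\,d\mu_s^-.\tag{2.13}$$

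Let $\psi\in W^{1,p}\cap L^\infty$ have compact support and vanish on $\{|u|>k\}$. Take $h$ compactly supported and equal to $1$ on $[-k,k]$, and let $\varphi$ run through mollifications of $\psi$. We obtain
$$\int F\cdot D\psi=\int\psi\,d\mu_0.\tag{2.14}$$

If $u$ is a renormalized solution, then $(u,\mathcal A(x,u,Du))$ is an admissible pair with measure $\tilde\mu=\mu-\lambda(x,u)\,dx$.

For two pairs $(u,F)$, $(v,G)$ with measures $\tilde\mu$, $\tilde\nu$, we put
$$H=\mathbf 1_{\{u>v\}}(F-G),\qquad H'=\mathbf 1_{\{u<v\}}(G-F),\qquad\sigma=|\tilde\mu_s|+|\tilde\nu_s|,$$
$$\zeta_n=\min\Big(1,\Big(2-\frac{|u|+|v|}{n}\Big)^+\Big).$$

**Lemma 2.4.** *Consider either of the following situations.*

(a) *The pairs come from two renormalized solutions, and $0\le\eta\in C^1(\overline\Omega)$.*

(b) *The pairs are admissible in $O$, both satisfy the inequality in (2.8) with $\omega=0$, $(F-G)\cdot(Du-Dv)\ge0$, and $0\le\eta\in C_c^1(O)$.*

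*Then*
$$\limsup_{n\to\infty}\frac1n\int_{\{|u|+|v|<2n\}}\eta\,\big(|Du|^p+|Dv|^p+|F|^{p'}+|G|^{p'}\big)\le C\int\eta\,d\sigma.\tag{2.15}$$
*If $\zeta=h(|u|+|v|)$ with $h\ge0$ Lipschitz and compactly supported, then*
$$\int H\cdot D(\eta\zeta)\le\int_{\{u>v\}}\eta\zeta\,d(\tilde\mu_0-\tilde\nu_0).\tag{2.16}$$
*Consequently,*
$$\int H\cdot D\eta\le\int_{\{u>v\}}\eta\,d(\tilde\mu_0-\tilde\nu_0)+C\int\eta\,d\sigma.\tag{2.17}$$

*Proof.* The test function $\eta T_n(u)/n$ gives
$$\frac1n\int_{\{|u|<n\}}\eta\,F\cdot Du\to\int\eta\,d|\tilde\mu_s|.$$
In case (a), (2.1) and (2.10) give
$$\frac1n\int\omega|T_n(u)|^p\le C\varepsilon+C_\varepsilon n^{p-1-q}\int|u|^q,$$
so the left side tends to $0$. The same holds for $v$, and (2.15) follows from (2.8).

Next, test both equations with $\eta\zeta\,T_\varepsilon((u-v)^+)/\varepsilon$ and subtract. In case (a), where $\zeta\ne0$,
$$(F-G)\cdot(Du-Dv)\ge-C|u-v|\,(b+|Dv|^{p-1})\,|Du-Dv|$$
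by (2.2), (2.3) and (2.7). In both cases, the term containing the derivative of $T_\varepsilon$ therefore has a nonnegative lower limit as $\varepsilon\to0$. This gives (2.16). Taking $\zeta=\zeta_n$ and using (2.15) gives (2.17). ∎

### 2.4. Superharmonic pairs

We call $(U,F)$ a *superharmonic pair* in $O$ if $U$ is finite a.e., if $|DU|^p+|F|^{p'}\le\Lambda F\cdot DU$, and if for all $k\in\mathbb R$
$$\min(U,k)\in W^{1,p}_{\rm loc}(O),\qquad-\operatorname{div}(\mathbf 1_{\{U<k\}}F)\ge0.$$
Where $\xi=DU\ne0$, put $y=(F\cdot\xi)^{(2-p)/p}F$ and
$$M=I-\frac{\xi\otimes\xi}{|\xi|^2}+\frac{y\otimes y}{y\cdot\xi}.$$
Put $M=I$ elsewhere. This symmetric matrix has ellipticity bounds depending only on $\Lambda$ and $p$, and
$$F=(MDU\cdot DU)^{(p-2)/2}MDU.$$
Thus $U$ is an increasing limit of supersolutions of a homogeneous equation of the type studied in [14]. It has a lower semicontinuous superharmonic representative, with values in $(-\infty,+\infty]$. We use the following known facts.

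**Proposition 2.5.** *Let $(U,F)$ be a superharmonic pair in a ball $O$.*

(i) *The pair is admissible, its measure $\tau$ is nonnegative, and $U=+\infty$ holds $\tau_s$-a.e.* [15].

(ii) *If $U\ge0$, then $U\equiv0$ or $U>0$ everywhere. In the second case $\log U\in W^{1,p}_{\rm loc}$ and, whenever $B_{10r}\subset O$,*
$$\int_{B_r}|D\log U|^p\le Cr^{N-p},\qquad r^{p-N}\tau(B_r)\le C\inf_{B_r}U^{p-1}.$$
*See* [14, Chapters 3 and 7] *and, for the last inequality, the lower Wolff potential estimate in* [16].

(iii) *If $O=B_1$ and $(-U,-F)$ is also superharmonic, then $\operatorname{osc}_{B_r}U\le Cr^{\alpha_0}\|U\|_{L^q(B_1)}$ for $r\le\frac14$* [14, Chapters 3 and 6].

*The constants $C$ and $\alpha_0>0$ depend only on $N$, $p$ and $\Lambda$.*

## 3. Kato's inequality for renormalized solutions

**Theorem 3.1.** *Assume (2.1)–(2.7). Let $u$ and $v$ be renormalized solutions of (1.1)–(1.3) with data $\mu$ and $\nu$. Then, for every nonnegative $\eta\in C^1(\overline\Omega)$,*
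$$\begin{aligned}&\int_{\{u>v\}}\big(\mathcal A(x,u,Du)-\mathcal A(x,v,Dv)\big)\cdot D\eta+\int_{\{u>v\}}\big(\lambda(x,u)-\lambda(x,v)\big)\eta\\&\qquad\le\int_{\{u>v\}}\eta\,d(\mu_0-\nu_0)+\int_\Omega\eta\,d(\mu_s-\nu_s)^+.\end{aligned}\tag{3.1}$$

*Proof.* We must replace $C\sigma$ in (2.17) by $(\mu_s-\nu_s)^+$. The proof has four steps.

***Step 1. Compactness.*** Let $B$ be the unit ball. A sequence of admissible pairs $(u_j,F_j)$ in $B$, with measures $\mu_j$, is called *normalized* if $\int_B|u_j|^q+|\mu_j|(B)$ is bounded and
$$|Du_j|^p+|F_j|^{p'}\le\Lambda F_j\cdot Du_j+g_j+\omega_j|u_j|^p.\tag{3.2}$$
Here $g_j,\omega_j\ge0$, $\|g_j\|_{L^1(B)}\to0$, and
$$\int\omega_j|\varphi|^p\le\varepsilon_j\int|D\varphi|^p\quad\forall\varphi\in W_0^{1,p}(B),\qquad\varepsilon_j\to0.$$
In particular $\omega_j\to0$ in $L^1_{\rm loc}(B)$.

**Lemma 3.2.** *A normalized sequence satisfies (2.12) on every smaller ball, uniformly for large $j$. Hence, along a subsequence:*

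- *$u_j\to u$ a.e. and in $L^q_{\rm loc}$;*
- *$T_k(u_j)\rightharpoonup T_k(u)$ in $W^{1,p}_{\rm loc}$;*
- *$F_j\rightharpoonup F$ in $L^{s_0}_{\rm loc}$.*

*Proof.* For $k\ge1$ define
$$h(0)=0,\qquad h'(s)=\min(1,k/|s|)^{1+1/N},\qquad\psi(s)=s\,h'(s)^{1/p}.$$
Then
$$|h|\le Ck,\qquad|\psi'|^p\le h',\qquad|\psi|^p+|h|^p(h')^{1-p}\le Ck|s|^q.$$
Let $0\le\eta\le1$ be a smooth cut-off function in $B$, and put
$$I=\int\eta^ph'(u_j)\big(|Du_j|^p+|F_j|^{p'}\big).$$
This is finite, because the truncated energies of an admissible pair grow linearly. Use (2.13) with $h\circ T_n$ and $\varphi=\eta^p$, and let $n\to\infty$. Young's inequality gives
$$\Lambda\int\eta^ph'(u_j)F_j\cdot Du_j\le Ck+C\int|h(u_j)||F_j|\eta^{p-1}|D\eta|\le\frac I4+C_\eta k.$$
Also
$$\int\omega_j|\eta\,\psi(u_j)|^p\le C\varepsilon_j(I+C_\eta k).$$
By (3.2), $I\le C_\eta k$ for large $j$. Since $\int|T_k(u_j)|^p\le k\int|u_j|^q$, (2.12) follows. The convergences come from Rellich's theorem and the bounds derived from (2.12). ∎

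The next lemma is a div–curl statement, proved by a variant of the truncation method of [6]. Take two normalized sequences $(u_j,F_j)$, $(v_j,G_j)$, with limits $(u,F)$, $(v,G)$. We consider:

- a convex function $\Psi\ge0$ of $(Du,Dv,F,G)$;
- a linear combination $Q$ of $F\cdot Du$, $F\cdot Dv$, $G\cdot Du$ and $G\cdot Dv$.

We write $\Psi_j$ and $Q_j$ for the same expressions at index $j$.

**Lemma 3.3.** *After extraction of a subsequence, there are compact sets $K_i$ covering almost all of $B$ with the following properties.*

(i) *Suppose that $\int_{S_j}(\Psi_j-Q_j)^+\to0$ for all sequences of sets*
$$S_j=K\cap\{|u|+|v|\le k\}\cap\{|u_j-u|+|v_j-v|\le\delta_j\},\tag{3.3}$$
*where $K\subset B$ is compact, $k>0$ and $\delta_j\to0$. Then $\Psi\le Q$ a.e., and for every compact subset $K'$ of some $K_i$,*
$$\limsup_j\int_{K'}\Psi_j\le\int_{K'}Q<\infty.\tag{3.4}$$

(ii) *We have $F_j\to0$ in measure on $\{u=0\}$. If $\mu_j^-(B)\to0$, then $(u,F)$ is a superharmonic pair.*

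*Proof.* Put
$$\phi_j(y)=\min\big(1,\delta_j\log^+(\delta_j/y)\big),\qquad\Theta_j=\phi_j(|u_j-u|+|v_j-v|).$$
The function $\phi_j$ equals $1$ near $0$, vanishes for $y\ge\delta_j$, and satisfies $y|\phi_j'(y)|\le\delta_j$. If $\delta_j\to0$ slowly enough, then $\Theta_j\to1$ in measure, hence a.e. along a subsequence. By Egorov's theorem we can choose $K_i$ on which $u,v$ are bounded and $\Theta_j\to1$ uniformly.

Let $\varphi\in W^{1,p}\cap L^\infty$ have compact support and vanish where $|u|+|v|>k$. Apply (2.14) for $(u_j,F_j)$ to $\varphi\Theta_j(v_j-v)$. This function is $O(\delta_j)$ in $L^\infty$. By Lemma 3.2, its gradient differs from $\varphi\Theta_j(Dv_j-Dv)$ by $O(\delta_j)$ in $L^p$. All these terms vanish where $|u_j|+|v_j|>k+1$. Therefore
$$\int\varphi\Theta_jF_j\cdot(Dv_j-Dv)\to0.$$
Since $\varphi\Theta_jF_j\rightharpoonup\varphi F$ in $L^{p'}$, and the other three products are treated in the same way,
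$$\int\varphi\Theta_jQ_j\to\int\varphi Q.\tag{3.5}$$

(i) Suppose $|u|+|v|\le k$ on $K'$. Take $\varphi=\eta\zeta_k$, where $0\le\eta\le1$ is a smooth cut-off function equal to $1$ on $K'$. Then
$$\limsup_j\int_{K'}\Psi_j\le\limsup_j\int\varphi\Theta_j\Psi_j\le\int\varphi Q.$$
Letting $\eta\downarrow\mathbf 1_{K'}$ gives (3.4). The gradients and the fluxes converge weakly on $K'$, so convexity gives $\int_{K'}\Psi\le\int_{K'}Q$. Hence $\Psi\le Q$ a.e.

(ii) Apply (i) to (3.2). We get $|Du|^p+|F|^{p'}\le\Lambda F\cdot Du$, and (3.4) gives the assertion on $\{u=0\}$.

Now assume $\mu_j^-(B)\to0$; here we may take $(v_j,G_j)=(u_j,F_j)$. Let $h\ge0$ be smooth and nonincreasing, with $h'$ compactly supported, and let $0\le\eta\in C_c^1(B)$. By (2.13) and (3.2),
$$\int h(u_j)F_j\cdot D\eta\ge\int\eta\,|h'(u_j)|\,\Theta_jF_j\cdot Du_j-o(1).$$
Replacing $h'(u_j)$ by $h'(u)$ costs $O(\delta_j)$. Thus (3.5) gives
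$$\int h(u)F\cdot D\eta\ge\int\eta\,|h'(u)|\,F\cdot Du\ge0.\tag{3.6}$$
By approximation and Fatou's lemma, (3.6) holds for every bounded, nonincreasing, Lipschitz $h\ge0$. In particular $-\operatorname{div}(\mathbf 1_{\{u<k\}}F)\ge0$.

It remains to show that $z=1+u^-$ lies in $W^{1,p}_{\rm loc}$. For $0<\gamma\le1$ choose
$$h(u)=g(z)=\int_1^zt^{\gamma-1}\min(1,k/t)^{\gamma p'}\,dt.$$
Then $g\le C_\gamma\min(z,k)^\gamma$, so $g^p(g')^{1-p}\le C_\gamma z^{\gamma+p-1}$. Use (3.6) with $\eta^p$; both sides are finite. Young's inequality and the limit $k\to\infty$ give
$$\int\eta^pz^{\gamma-1}|Dz|^p\le C_\gamma\int z^{\gamma+p-1}|D\eta|^p.$$
Start with $\gamma+p-1=q$. By Sobolev's inequality, each application multiplies the local integrability exponent of $z$ by $N/(N-1)$. After finitely many steps we can take $\gamma=1$. ∎

***Step 2. Choice of the scales.*** In this step we consider admissible pairs satisfying the inequality in (2.8), with either the weight $\omega$ of Section 2.1 or $\omega=0$.

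Fix $x_0$ and write $B_r=B_r(x_0)$. The *rescaling* of $(u,F)$ with parameters $(r,c,d)$ is the pair
$$y\mapsto\frac{u(x_0+ry)-c}{d},\qquad y\mapsto\Big(\frac rd\Big)^{p-1}F(x_0+ry).$$
Its measure is $d^{1-p}r^{p-N}\mu(x_0+r\,\cdot)$. It satisfies (3.2) with
$$g=C\Big(\frac{r(1+|c|)}d\Big)^p\omega(x_0+r\,\cdot)$$
and with the weight $Cr^p\omega(x_0+r\,\cdot)$.

By (2.1) and Poincaré's inequality, the constant $\varepsilon_j$ attached to this weight tends to $0$ with $r$. Testing with a cut-off function also gives
$$\beta(r):=\Big(r^{p-N}\int_{B_r}\omega\Big)^{1/p}\to0.$$
So rescalings with $r_j\to0$ form a normalized sequence as soon as
$$r_j^{-N}\!\int_{B_{r_j}}|u-c_j|^q\le Cd_j^q,\qquad r_j^{p-N}|\mu|(B_{r_j})\le Cd_j^{p-1},\qquad\beta(r_j)(1+|c_j|)=o(d_j).\tag{3.7}$$
These conditions persist if $c_j$ is changed by $O(d_j)$.

**Lemma 3.4.** *Let $(u,F)$ and $(v,G)$ be two such pairs, with measures $\mu$ and $\nu$. Let $\sigma\ge0$ be a Radon measure carried by a set of zero $p$-capacity. For $\sigma$-a.e. $x_0$ there are radii $r_j\to0$ such that*
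$$\sigma(B_{r_j})\le C\sigma(B_{r_j/4}),$$
*and such that (3.7) holds for $u$ and for $v$, with suitable constants $c_j$, $c_j'$ and with*
$$d_j^{p-1}=r_j^{p-N}\sigma(B_{r_j}).$$

*Proof.* Let
$$E(r)=\min_c\Big(\frac1{|B_r|}\int_{B_r}|u-c|^q\Big)^{1/q},$$
and let $c(r)$ be a minimizer. Fix $\vartheta\le\frac14$ so small that Proposition 2.5(iii) gives $\operatorname{osc}_{B_\vartheta}U\le\frac14$ whenever the mean of $|U|^q$ on the unit ball is at most $1$. We claim that, for small $r$,
$$E(\vartheta r)\le\tfrac12E(r)+C\big(r^{p-N}|\mu|(B_r)\big)^{1/(p-1)}+C\beta(r)(1+|c(r)|).\tag{3.8}$$
Otherwise (3.8) fails with $C=j$ at some radii $r_j\to0$. Since $E(\vartheta r)\le\vartheta^{-N/q}E(r)$, the rescalings with parameters $(r_j,c(r_j),E(r_j))$ are normalized, and their measures tend to $0$ in norm. By Lemma 3.3(ii), the limit and its opposite are both superharmonic. Convergence in $L^q_{\rm loc}$ then gives $\limsup E(\vartheta r_j)/E(r_j)\le\frac14$ along a subsequence, a contradiction.

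Put $r_n=\vartheta^n$ and $d_n^{p-1}=r_n^{p-N}\sigma(B_{r_n})$. For $\sigma$-a.e. $x_0$ and small $r$ we have
$$(|\mu|+|\nu|)(B_r)+\int_{B_r}\omega^m\le C\sigma(B_r),\qquad R:=\limsup_nd_n^{1/n}\ge1.\tag{3.9}$$
The first property follows from differentiation of measures. For the second, $R<1$ implies $\sigma(B_r)\le Cr^{N-p+\varepsilon}$ for some $\varepsilon>0$. On the set of points with such a bound, $\sigma$ is absolutely continuous with respect to $\mathcal H^{N-p+\varepsilon}$. That set is $\sigma$-null, because sets of zero $p$-capacity have dimension at most $N-p$ [14, Chapter 2].

Let $E_n$ be the sum of the quantities $E(r_n)$ for $u$ and $v$. Let $M_n=1+|c(r_n)|+|c'(r_n)|$, where $c'$ refers to $v$, and let $\beta_n=\beta(r_n)$. For large $n$,
$$E_{n+1}\le\tfrac12E_n+Cd_n+C\beta_nM_n,\qquad M_{n+1}\le M_n+CE_n.\tag{3.10}$$
Since $\beta_n\to0$, for each $\rho_0>1$ the quantity $X_n=E_n+M_n/(2C)$ eventually satisfies $X_{n+1}\le\rho_0X_n+Cd_n$. Hence
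$$E_n+M_n\le C(\rho_0)\Big(\rho_0^n+\sum_{i<n}\rho_0^{n-i}d_i\Big),\tag{3.11}$$
where all indices start from a fixed large integer.

For $0<\rho<R$ the sequence $\rho^{-n}d_n$ is unbounded. So there are infinitely many $n$ for which it reaches a new maximum at $n+1$. Since $d_{n+1}\le Cd_n$, these indices satisfy
$$d_i\le C\rho^{i-n}d_n\ \ (i\le n),\qquad d_n\ge c\rho^n,\qquad\sigma(B_{r_n})\le C\sigma(B_{\vartheta r_n}).\tag{3.12}$$
It remains to choose $\rho$ so that $E_n\le Cd_n$ and $\beta_nM_n=o(d_n)$ along them.

*First case: $R>1$.* Take $1<\rho_0<\rho<R$. Then (3.11) and (3.12) give $E_n+M_n\le Cd_n$, which is enough.

*Second case: $R=1$.* By (3.11), $\limsup M_n^{1/n}\le1$. Hölder's inequality and (3.9) give
$$\beta_n^p\le Cr_n^{p(1-1/m)}d_n^{(p-1)/m}.$$
So $\beta_nM_n\le C\rho_1^n$ for some $\rho_1\in(\frac12,1)$. Take $\rho_1<\rho<1$. Then $\beta_nM_n=o(d_n)$ along the chosen indices, and (3.10) gives
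$$E_n\le C2^{-n}+C\sum_{i<n}2^{i-n}(d_i+\rho_1^i)\le Cd_n.\qquad∎$$

***Step 3. The limit problem.***

**Lemma 3.5.** *Let $\tau\ge0$ be a nonzero Radon measure on $B$. Let $(U,F)$ and $(V,G)$ be admissible pairs with measures $m_1\tau$ and $m_2\tau$, where $m_1,m_2$ are constants, not both zero. Suppose that each pair is superharmonic if its constant is $\ge0$, and that its opposite is superharmonic if its constant is $\le0$.*

*Suppose also that, a.e., for every $\varepsilon>0$ and $t\in[\frac12,2]$,*
$$|DU-tDV|^p+|F-t^{p-1}G|^{p'}\le C_\varepsilon(F-t^{p-1}G)\cdot(DU-tDV)+\varepsilon(|DU|^p+|DV|^p).\tag{3.13}$$
*Then the fields $H$, $H'$ of these pairs cannot satisfy*
$$-\operatorname{div}H=\theta\tau,\qquad-\operatorname{div}H'=\theta'\tau$$
*with constants $\theta,\theta'>0$.*

*Proof.* Suppose that they do. By (3.13), $(F-t^{p-1}G)\cdot(DU-tDV)\ge0$, so Lemma 2.4(b) applies. Inequality (2.17) gives $\theta\tau_0\le(m_1-m_2)^+\tau_0$, and in the same way $\theta'\tau_0\le(m_2-m_1)^+\tau_0$. One of the two right sides is zero. Hence $\tau_0=0$.

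Exchanging the pairs and changing both signs if necessary, we may assume $m_1>0$. Then $U=+\infty$ holds $\tau$-a.e. If $m_2\le0$, then $V$ is locally bounded above. By lower semicontinuity, $U>V$ near some point of $\operatorname{supp}\tau$, which contradicts $\theta'>0$. So $m_2>0$, and $U=V=+\infty$ at some point of $\operatorname{supp}\tau$. From now on we work in a ball $O$ about this point in which $U,V\ge1$.

Put $z=U/V$ and
$$P=\mathbf 1_{\{1<z<2\}}(F-z^{p-1}G)\cdot Dz.$$
Since $DU-zDV=VDz$, we have $P\ge0$ and, on $\{1<z<2\}$,
$$V^p|Dz|^p+|F-z^{p-1}G|^{p'}\le C_\varepsilon VP+\varepsilon(|DU|^p+|DV|^p).\tag{3.14}$$
Let $\chi$ be Lipschitz and nondecreasing, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. Define
$$\tilde\chi(t)=\int_1^ts^{p-1}\chi'(s)\,ds,\qquad H_\chi=\chi(z)F-\tilde\chi(z)G.$$
For $0\le\eta\in C_c^1(O)$, apply (2.14) to $\eta\zeta_n\chi(z)$ for the first pair and to $\eta\zeta_n\tilde\chi(z)$ for the second. Since $\tau_0=0$, subtraction gives
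$$\int\zeta_nH_\chi\cdot D\eta+\int\eta\zeta_n\chi'(z)P=-\int\eta\,H_\chi\cdot D\zeta_n.\tag{3.15}$$
The right side is bounded, by (2.15). Choosing $\chi'=1$ on $(1,2)$ shows that $P\in L^1_{\rm loc}(O)$.

Now let $\chi$ rise linearly from $0$ to $1$ on $[1+\delta,1+2\delta]$, where $\delta<\frac12$. Then
$$|H_\chi-H|\le C\delta|G|+\mathbf 1_{\{1<z<2\}}|F-z^{p-1}G|.$$
By (3.14), (2.15) and the integrability of $P$,
$$\frac1n\int_{\{n<U+V<2n,\ 1<z<2\}}\eta\,|F-z^{p-1}G|^{p'}\to0.$$
Hölder's inequality and (2.15) therefore give
$$\limsup_n\int\eta\,|H_\chi-H||D\zeta_n|\le C\delta\int\eta\,d\tau.$$
On the other hand, (2.16) gives
$$\liminf_n\Big(-\int\eta\,H\cdot D\zeta_n\Big)\ge\int H\cdot D\eta=\theta\int\eta\,d\tau.$$
Fix $\delta$ with $C\delta\le\theta/2$. Passing to the limit in (3.15), we find
$$\int H_\chi\cdot D\eta+\frac1\delta\int\eta P\ge\frac\theta2\int\eta\,d\tau.\tag{3.16}$$

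Since $\tau=\tau_s$, we can apply Lemma 3.4 with $\sigma=\tau$. Choose a point of $O$ where its conclusion holds and where $\int_{B_r}P=o(\tau(B_r))$. Let $r=r_j$ be the radii it provides, and let $\eta$ be a cut-off function between $B_{r/4}$ and $B_{r/2}$. Inequality (3.16) and the equation for $H'$ show that, for large $j$,
$$c\,r\,\tau(B_r)\le\int_{B_{r/2}\cap S}(|F|+|G|),$$
both for $S=\{z>1+\delta\}$ and for $S=\{z<1\}$. The rescaled fluxes are $r^{N-1}F/\tau(B_r)$ and $r^{N-1}G/\tau(B_r)$, and they are bounded in $L^{s_0}_{\rm loc}$ by Lemma 3.2. So each of the two sets occupies a fixed proportion of $B_r$.

Apply Poincaré's inequality to $\min(2,\max(1,z))$. Then use (3.14) and Proposition 2.5(ii). With $c>0$ independent of $j$ and $\varepsilon$,
$$\begin{aligned}c&\le r^{p-N}\int_{B_r\cap\{1<z<2\}}|Dz|^p\\&\le C_\varepsilon r^{p-N}\int_{B_r}\frac P{V^{p-1}}+C\varepsilon\,r^{p-N}\int_{B_r}\big(|D\log U|^p+|D\log V|^p\big)\\&\le\frac{CC_\varepsilon}{\tau(B_r)}\int_{B_r}P+C\varepsilon.\end{aligned}$$
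Letting $j\to\infty$ and then $\varepsilon\to0$ gives a contradiction. ∎

***Step 4. Conclusion.*** We return to the solutions $u,v$, with fluxes $F,G$, measures $\tilde\mu,\tilde\nu$, and $\sigma=|\mu_s|+|\nu_s|$. By (2.17), the functional $\eta\mapsto\int_\Omega H\cdot D\eta$ is a finite measure $\gamma$ on $\overline\Omega$. Its singular part with respect to $\sigma$ is at most $\mathbf 1_{\{u>v\}}(\tilde\mu_0-\tilde\nu_0)$.

Let $\theta,m_1,m_2$ be the densities of $\gamma,\mu_s,\nu_s$ with respect to $\sigma$. Then $|m_1|+|m_2|=1$, and it suffices to prove
$$\theta\le(m_1-m_2)^+\qquad\sigma\text{-a.e.}\tag{3.17}$$

Suppose that (3.17) fails. By differentiation of measures, we can find a point $x_0$ where it fails, where Lemma 3.4 applies, and where, for every $k$,
$$\begin{aligned}&\big(|\tilde\mu-m_1\sigma|+|\tilde\nu-m_2\sigma|+|\gamma-\theta\sigma|\big)(B_r)=o(\sigma(B_r)),\\&\int_{B_r\cap\{|u|<k\}}(|Du|^p+|F|^{p'})+\int_{B_r\cap\{|v|<k\}}(|Dv|^p+|G|^{p'})=o(\sigma(B_r)).\end{aligned}\tag{3.18}$$
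Here and below, $\theta,m_1,m_2$ denote the values at $x_0$. Both $\theta$ and $\theta'=\theta-m_1+m_2$ are positive.

Let $(U_j,F_j)$ and $(V_j,G_j)$ be the rescalings given by Lemma 3.4, with limits $(U,\bar F)$ and $(V,\bar G)$. We pass to subsequences without comment. The measures $\sigma(x_0+r_j\,\cdot)/\sigma(B_{r_j})$ converge to a measure $\tau$ on $B$, which is nonzero by the doubling property. By (3.18) and Lemma 3.3(ii), the limit pairs have measures $m_1\tau$, $m_2\tau$ and the superharmonicity required in Lemma 3.5.

Let $H_j,H_j'$ be the rescalings of $H,H'$. Since $F=G$ a.e. on $\{u=v\}$, we have $H'=H-F+G$. Therefore, in the sense of distributions,
$$-\operatorname{div}H_j\to\theta\tau,\qquad-\operatorname{div}H_j'\to\theta'\tau.\tag{3.19}$$
If $(c_j-c_j')/d_j$ were unbounded, one of $H_j,H_j'$ would tend to $0$ in $L^1_{\rm loc}$ by equi-integrability, contradicting (3.19). We may therefore take $c_j'=c_j$.

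We next show that the dependence on $u$ disappears in the limit. More precisely, on any sets $S_j$ of the form (3.3), built from $U_j$ and $V_j$,
$$\int_{c_j+d_jU_j}^{c_j+d_jV_j}\ell\to0\quad\text{uniformly}.\tag{3.20}$$

*First case: $d_j/(1+|c_j|)\to0$.* Then (3.20) follows from $\ell(s)\le C/(1+|s|)$.

*Second case: $1+|c_j|\le Cd_j$.* We may take $c_j=0$. If $d_j$ were bounded, the second line of (3.18) would give $\bar F=\bar G=0$. This is impossible because $|m_1|+|m_2|=1$. So $d_j\to\infty$.

We claim that $U$ either vanishes identically, or has constant sign and is locally bounded away from $0$. By symmetry, suppose $m_1\ge0$. With $h(s)=1-T_1(s^+)$, (2.13) reads
$$-\operatorname{div}(h(u)F)=h(u)\tilde\mu_0-\mu_s^-+\mathbf 1_{\{0<u<1\}}F\cdot Du.$$
By (3.18), the variation of this measure on $B_r$ is $o(\sigma(B_r))$. By Lemma 3.3(ii), $h(d_jU_j)F_j\rightharpoonup\mathbf 1_{\{U<0\}}\bar F$. This field is therefore divergence free. So $U^-\in W^{1,p}_{\rm loc}$ is a weak solution of the homogeneous equation of Section 2.4. The claim follows by applying Proposition 2.5(ii) to $U^-$ and then, if $U^-\equiv0$, to $U$.

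The same alternative holds for $V$. The functions $U,V$ are not both zero, and (3.19) excludes both $U>V$ a.e. and $U<V$ a.e. So they have the same strict sign. For large $j$, the values of $U_j,V_j$ on $S_j$ thus lie in a fixed compact interval not containing $0$. Since $d_j\to\infty$ and $s\ell(s)\to0$, (3.20) follows.

By (3.20), the rescaled form of (2.9) holds on $S_j$ for large $j$. Its last term tends to $0$ in $L^1(S_j)$, by (3.7). Apply Lemma 3.3(i) for rational $t$ and $\varepsilon$. After renaming $\varepsilon$ and using continuity in $t$, we obtain (3.13) for $(U,\bar F)$ and $(V,\bar G)$.

Finally take $t=1$. If $K'$ is a compact subset of $K_i\cap\{U=V\}$, then $DU=DV$ a.e. on $K'$, and (3.4) gives
$$\limsup_j\int_{K'}|F_j-G_j|^{p'}\le\varepsilon\int_{K'}(\bar F\cdot DU+\bar G\cdot DV)\qquad\forall\varepsilon>0.$$
Thus $F_j-G_j\to0$ in measure on $\{U=V\}$. It follows that
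$$H_j\rightharpoonup\mathbf 1_{\{U>V\}}(\bar F-\bar G),\qquad H_j'\rightharpoonup\mathbf 1_{\{U<V\}}(\bar G-\bar F).$$
Now (3.19) contradicts Lemma 3.5. This proves (3.17) and Theorem 3.1. ∎

## 4. Uniqueness results

In both theorems, $u$ and $v$ are renormalized solutions of (1.1)–(1.3) whose data $\mu$ and $\nu$ are arbitrary finite signed measures on $\Omega$.

**Theorem 4.1.** *Assume (2.1)–(2.7), and let $\lambda(x,\cdot)$ be nondecreasing. Then*
$$\int_\Omega\big(\lambda(x,u)-\lambda(x,v)\big)^+\le(\mu-\nu)^+(\Omega).$$
*If $\lambda(x,\cdot)$ is strictly increasing, then $\mu\le\nu$ implies $u\le v$. In particular, each datum then has at most one renormalized solution.*

The second theorem allows $\lambda\equiv0$.

**Theorem 4.2.** *Assume (2.1)–(2.7), let $\lambda(x,\cdot)$ be nondecreasing, and assume one of the following.*

(i) *The field $\mathcal A$ does not depend on $s$ and is strictly monotone in $\xi$.*

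(ii) *For some $\alpha,L>0$ and $\kappa\ge0$,*
$$\begin{aligned}\big(\mathbf a(x,s,\xi)-\mathbf a(x,s,\xi')\big)\cdot(\xi-\xi')&\ge\alpha(\kappa+|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\\|\mathbf a(x,s,\xi)-\mathbf a(x,s,\xi')|&\le L(\kappa+|\xi|+|\xi'|)^{p-2}|\xi-\xi'|.\end{aligned}$$
*If $p>2$, assume in addition that $\kappa>0$ and $b\in L^2(\Omega)$.*

*Then $\mu\le\nu$ implies $u\le v$. In particular, each datum has at most one renormalized solution.*

**Remark 4.3.** Case (ii) contains the $p$-Laplacian for $p\le2$ and the field $(1+|\xi|^2)^{(p-2)/2}\xi$ for all $p$. The function $\Phi$ need only be locally Lipschitz in $s$. Some restriction for $p>2$ is necessary, since uniqueness can then fail even for solutions of finite energy [4]. Our hypotheses do not cover fields with no homogeneous behavior at infinity, nor the borderline logarithmic condition on $b$ allowed in [2] for $p=N$.

*Proof of Theorem 4.1.* Take $\eta=1$ in (3.1). ∎

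*Proof of Theorem 4.2.* We keep the notation of Lemma 2.4 and put $w=(u-v)^+$. The measure $\mathbf 1_{\{u>v\}}(\tilde\mu_0-\tilde\nu_0)$ is nonpositive, and (3.1) with $\eta=1$ shows that it vanishes. Hence $\int H\cdot D\eta\le0$ for all nonnegative $\eta\in C^1(\overline\Omega)$. Adding constants to $\pm\eta$, we get $\int H\cdot D\eta=0$.

By (2.16), the functional $\eta\mapsto-\int H\cdot D(\eta\zeta_n^2)$ is a nonnegative measure $\rho$ on $\overline\Omega$. Apply (2.16) to $\zeta_k-\zeta_n^2$, with $k\ge n$, and let $k\to\infty$. By (2.15),
$$\int\eta\,d\rho\le\limsup_k\Big(-\int H\cdot D(\eta\zeta_k)\Big)\le C\int\eta\,d\sigma.$$
So $\rho$ is carried by a subset of $\Omega$ of zero capacity. But in $\Omega$ it belongs to $L^1+W^{-1,p'}$, so it is diffuse [5]. Thus $\rho=0$, and in particular $\int H\cdot D\zeta_n^2=0$.

Test the difference of the equations with $\zeta_n^2T_k(w)$. With $S_k=\{0<w<k,\ |u|+|v|<2n\}$, we obtain
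$$\int_{S_k}\zeta_n^2\,H\cdot Dw=\int(k-T_k(w))\,H\cdot D\zeta_n^2\le2k\int_{S_k}\zeta_n|H||D\zeta_n|.\tag{4.1}$$
We deduce from (4.1) that, for each $n$,
$$\lim_{k\to0}\frac1k\int_{S_k}\zeta_n|Dw|=0.\tag{4.2}$$

*Case (i).* This is in the spirit of [11]. Fix $k$. The right side of (4.1) is bounded in $n$, so $H\cdot Dw$ is integrable on $\{0<w<k\}$. Inequality (2.9) with $t=1$ and $s=s'=0$, together with (2.15), then gives $\frac1n\int_{S_k}|H|^{p'}\to0$. By Hölder's inequality, the right side of (4.1) tends to $0$. Strict monotonicity gives $Dw=0$ a.e., and (4.2) follows.

*Case (ii).* Fix $n$, and put $Y=\kappa+|Du|+|Dv|$ and $f=b+Y^{p-1}$. The set $\{Y=0\}$ contributes nothing to (4.1) or (4.2). Elsewhere on $S_k$ we have $|D\zeta_n|\le Y$ and
$$H\cdot Dw\ge\alpha Y^{p-2}|Dw|^2-Ckf|Dw|,\qquad|H|\le LY^{p-2}|Dw|+Ckf.$$
Inserting these in (4.1) and using Young's inequality gives
$$\frac1{k^2}\int_{S_k}\zeta_n^2Y^{p-2}|Dw|^2\le C\int_{S_k}f^2Y^{2-p}.$$
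Since $f\ge1$, the Cauchy–Schwarz inequality yields
$$\frac1k\int_{S_k}\zeta_n|Dw|\le C\int_{S_k}f^2Y^{2-p}\le C\int_{S_k}\big(b^2Y^{2-p}+Y^p\big).$$
The last integrand is integrable on $\{|u|+|v|<2n\}$. For $p\le2$ this follows from Hölder's inequality and $b\in L^{p'}$. For $p>2$ it follows from $Y\ge\kappa$ and $b\in L^2$. As $k\to0$ the sets $S_k$ decrease to the empty set, which proves (4.2).

We finish as in [2], by the device of [1, 4]. Poincaré's inequality in $W^{1,1}_{\Gamma_d}(\Omega)$, applied to $\zeta_nT_k(w)/k$, and (4.2) give
$$\int_{\{w>0\}}\zeta_n\le C\int_\Omega|D\zeta_n|\le Cn^{1/p-1}.$$
Letting $n\to\infty$ shows that $w=0$ a.e. ∎

## 5. Non-uniqueness results

The next theorem shows that the condition $\ell(s)=o(1/|s|)$ cannot be relaxed by any power of a logarithm. It also shows that $r=\infty$ cannot be allowed in Remark 2.1, even for a coefficient of small norm. In each example all the other hypotheses of Theorem 4.2(ii) hold.

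**Theorem 5.1.** *Let $N\ge3$, $p=2$, $\Omega=B$, $\Gamma_d=\partial B$ and $\mu=(N-2)|\mathbb S^{N-1}|\,\delta_0$. For every $\delta>0$ there are a symmetric Carathéodory matrix $A$ and a Carathéodory field $\Phi$ such that*
$$|A(x,s)-I|\le\delta,\qquad|\partial_sA(x,s)|\le C\,\frac{\log^\delta(2+|s|)}{1+|s|},$$
$$|\Phi(x,s)|\le\frac{\delta|s|}{|x|},\qquad|\partial_s\Phi(x,s)|\le L_k\quad\text{for }|s|\le k,$$
*and such that each of the equations*
$$-\operatorname{div}(A(x,u)Du)=\mu,\qquad-\operatorname{div}(Du+\Phi(x,u))=\mu$$
*has a continuum of positive renormalized solutions.*

*Proof.* Write
$$r=|x|,\qquad t=\log\frac1r,\qquad e=\frac xr,\qquad z=\frac{x_1}r,$$
$$\mathcal G=r^{2-N}-1,\qquad g=1-r^{N-2},\qquad\kappa(t)=\frac1{1+t^2}.$$
Thus $-\Delta\mathcal G=\mu$. Let $\nabla_S$ and $\Delta_S$ be the gradient and the Laplacian on the unit sphere. Fix an integer $n\ge1/\delta$.

*Step 1. A divergence-free flux.* We have
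$$\Delta_Sz^k=k(k-1)z^{k-2}-k(k+N-2)z^k.$$
By induction, there is an odd polynomial $P$ with $P'(0)>0$ and $-\Delta_SP(z)=z^{2n+1}$. Define $M(t)$ by
$$(N-2)\Big(P'(0)M'+\frac{\kappa'}{N-1}\Big)=g\kappa.\tag{5.1}$$
Since $|\kappa'|\le Cg\kappa$, we have $|M'|\le Cg\kappa$. So $M$ is bounded, and we can choose $M(0)$ so that $M\ge1$. Put
$$\phi=Mz^{2n+1}+\kappa z,\qquad\psi=M'P(z)+\frac{\kappa'z}{N-1},$$
$$w=\mathcal G\phi,\qquad J=(N-2)r^{1-N}(\nabla_S\psi-\phi\,e).$$
Then $-\Delta_S\psi=\phi_t$, and therefore
$$\operatorname{div}J=(N-2)r^{-N}(\Delta_S\psi+\phi_t)=0\qquad\text{for }r>0.$$
Also $|w|\le C\mathcal G$ and $|Dw|\le Cr^{1-N}$. The difference $R=J-Dw$ equals
$$R=r^{1-N}\Big[\big((N-2)\psi_z-g\phi_z\big)\nabla_Sz+g\phi_t\,e\Big].$$
By (5.1), the coefficient of $\nabla_Sz$ vanishes at $z=0$. Hence
$$|R|\le C\,\frac{\mathcal G}r\,\big(z^{2n}+\kappa|z|\big).$$
Considering separately $|z|\ge\kappa^{1/(2n)}$ and $|z|<\kappa^{1/(2n)}$, we see that
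$$z^{2n}\le\kappa^{-1/(2n)}\big(|z|^{2n+1}+\kappa|z|\big)\le\kappa^{-1/(2n)}|\phi|.$$
Consequently
$$|R|\le C\,\frac{\mathcal G}r,\qquad|R|\le C(1+t)^{1/n}\,\frac{|w|}r.\tag{5.2}$$

*Step 2. The coefficients.* For $\xi\ne0$, the symmetric matrix
$$S(R,\xi)=\frac{R\otimes\xi+\xi\otimes R-(R\cdot\xi)I}{|\xi|^2}$$
satisfies $S(R,\xi)\xi=R$. Choose $\chi\in C_c^\infty(-2\varepsilon,2\varepsilon)$ with $|\chi|\le2\varepsilon$ and $\chi(y)=y$ for $|y|\le\varepsilon$. For $x_1\ne0$ put $y=(s-\mathcal G(x))/w(x)$ and
$$\Phi(x,s)=\chi(y)R,\qquad A(x,s)=I+\chi(y)\,S(R,D\mathcal G+yDw),$$
with $A=I$ when $|y|\ge2\varepsilon$.

Let $\varepsilon$ be small and $|y|\le2\varepsilon$. Then $\mathcal G/2\le s\le2\mathcal G$, so $1+s$ is comparable to $r^{2-N}$. Moreover $|D\mathcal G+yDw|$ is comparable to $r^{1-N}$. In this range (5.2) gives
$$|A-I|\le C\varepsilon,\qquad|\partial_sA|\le C(1+t)^{1/n}r^{N-2},$$
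$$|\Phi|\le\frac{C\varepsilon s}r,\qquad|\partial_s\Phi|\le\frac{C(1+t)^{1/n}}r.$$
Outside this range $A=I$ and $\Phi=0$. The bounds in the statement follow for $\varepsilon$ small.

*Step 3. The solutions.* For each constant $y\in[-\varepsilon,\varepsilon]$, let $u_y=\mathcal G+yw$. These functions are distinct, comparable to $\mathcal G$, and smooth on $\overline B\setminus\{0\}$. Since $|Du_y|\le Cr^{1-N}$, they satisfy (2.10). By construction,
$$A(x,u_y)Du_y=Du_y+\Phi(x,u_y)=D\mathcal G+yJ.$$
A test function $\varphi$ in Definition 2.2 coincides near the origin with a $C^1$ function. Since $\phi$ is bounded and odd in $z$,
$$\int_BJ\cdot D\varphi=\lim_{r\to0}\,(N-2)\int_{\mathbb S^{N-1}}\varphi(re)\,\phi\,de=0.$$
Also $\int_BD\mathcal G\cdot D\varphi=(N-2)|\mathbb S^{N-1}|\,\varphi^{+\infty}(0)$. So every $u_y$ is a renormalized solution of both equations. ∎

## References

[1] M. Artola, *Sur une classe de problèmes paraboliques quasi-linéaires*, Boll. Un. Mat. Ital. B (6) 5 (1986), 51–70.

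[2] M. Ben Cheikh Ali, O. Guibé, *Nonlinear and non-coercive elliptic problems with integrable data*, arXiv:0803.1781.

[3] A. Björn, J. Björn, S. Eriksson-Bique, X. Zhou, *Uniqueness and nonuniqueness of $p$-harmonic Green functions on weighted $\mathbf R^n$ and metric spaces*, arXiv:2505.19074.

[4] L. Boccardo, T. Gallouët, F. Murat, *Unicité de la solution de certaines équations elliptiques non linéaires*, C. R. Acad. Sci. Paris Sér. I 315 (1992), 1159–1164.

[5] L. Boccardo, T. Gallouët, L. Orsina, *Existence and uniqueness of entropy solutions for nonlinear elliptic equations with measure data*, Ann. Inst. H. Poincaré Anal. Non Linéaire 13 (1996), 539–551.

[6] L. Boccardo, F. Murat, *Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations*, Nonlinear Anal. 19 (1992), 581–597.

[7] H. Brezis, A. C. Ponce, *Kato's inequality when $\Delta u$ is a measure*, C. R. Math. Acad. Sci. Paris 338 (2004), 599–604.

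[8] G. Dal Maso, F. Murat, L. Orsina, A. Prignet, *Renormalized solutions of elliptic equations with general measure data*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 28 (1999), 741–808.

[9] C. De Filippis, T. Kuusi, G. Mingione, *SOLA are unique*, arXiv:2612.27173.

[10] J. I. Díaz, J. E. Saá, *Existence et unicité de solutions positives pour certaines équations elliptiques quasilinéaires*, C. R. Acad. Sci. Paris Sér. I 305 (1987), 521–524.

[11] O. Guibé, *Remarks on the uniqueness of comparable renormalized solutions of elliptic equations with measure data*, arXiv:0803.1783.

[12] O. Guibé, A. Mercaldo, *Existence and stability results for renormalized solutions to noncoercive nonlinear elliptic equations with measure data*, Potential Anal. 25 (2006), 223–258.

[13] T. Hara, *Uniqueness of renormalized solutions to the $p$-Laplace equation with measure data*, arXiv:2612.27972.

[14] J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford University Press, 1993.

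[15] T. Kilpeläinen, T. Kuusi, A. Tuhola-Kujanpää, *Superharmonic functions are locally renormalized solutions*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011), 775–795.

[16] T. Kilpeläinen, J. Malý, *The Wiener test and potential estimates for quasilinear elliptic equations*, Acta Math. 172 (1994), 137–161.

[17] A. Porretta, *Uniqueness of solutions for some nonlinear Dirichlet problems*, NoDEA Nonlinear Differential Equations Appl. 11 (2004), 407–430.
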